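\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\begin{document}

\title[Elementary counterexamples to Strichartz estimates]{Elementary counterexamples to Strichartz estimates for the wave equation on a model convex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ivanovici, Lebeau and Planchon \cite{ILP} that Strichartz estimates on the 2D Friedlander domain require $5/q+2/r\leq 1$. The counterexample is a superposition of Airy modes whose real parts are all positive on a family of boxes. No parametrix or stationary phase argument is needed. A second choice of scales gives their necessary condition in higher dimensions.
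\end{abstract}
\maketitle

\section{Introduction and main results}

For $d\geq 2$, let $\Omega_d=\{(x,y):x>0,\ y\in\R^{d-1}\}$ and $\Delta_F=\partial_x^2+(1+x)\Delta_y$. This is Friedlander's model of a strictly convex domain. We study the Dirichlet problem
\begin{equation}\label{WE}
(\partial_t^2-\Delta_F)u=0\quad\text{in }\R\times\Omega_d,\qquad u|_{x=0}=0.
\end{equation}
Fix $\chi\in C_0^\infty(\R)$ equal to $1$ near $1$, and write $D_t=-i\partial_t$. Given $1\leq q,r\leq\infty$, we say that the Strichartz estimate holds for $(q,r)$ if there are $t_0,C>0$ such that
\begin{equation}\label{Str}
h^{\beta}\|\chi(hD_t)u\|_{L^q([-t_0,t_0],L^r(\Omega_d))}\leq C\bigl(\|u(0)\|_{L^2}+\|hD_tu(0)\|_{L^2}\bigr)
\end{equation}
for all $0<h<1$ and all finite energy solutions of \eqref{WE}, where $\beta=d(\frac12-\frac1r)-\frac1q$.

In free space such estimates go back to \cite{Stri}, and they hold when $q>2$ and $\frac1q\leq\frac{d-1}2(\frac12-\frac1r)$. Blair, Smith and Sogge \cite{BSS} obtained a smaller range on compact manifolds with boundary. Inside a convex domain, nearly tangential rays reflect many times and form caustics. Ivanovici \cite{Iv1,Iv2} showed that some of the free estimates then fail, and Ivanovici, Lebeau and Planchon \cite{ILPdisp} found the sharp dispersion estimate on $\Omega_d$. The same authors later proved the following result, of which we give a new proof.

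\begin{thm}[{\cite[Theorem 1]{ILP}}]\label{thm1}
If \eqref{Str} holds on $\Omega_2$ for the pair $(q,r)$, then
\begin{equation}\label{cond2}
\frac1q\leq\Bigl(\frac12-\frac1{10}\Bigr)\Bigl(\frac12-\frac1r\Bigr),\qquad\text{that is,}\qquad \frac5q+\frac2r\leq1.
\end{equation}
Thus $r=\infty$ forces $q\geq5$.
\end{thm}

\begin{rmq}
Conversely, \eqref{Str} holds on $\Omega_2$ under the first inequality in \eqref{cond2} with $1/9$ in place of $1/10$, see \cite{ILPpos}. For Neumann and Robin conditions, see \cite{SS}.
\end{rmq}

The proof in \cite{ILP} turns the eigenmode expansion of a wave packet into a sum over reflections, by means of an Airy--Poisson formula. It then shows that a single reflected wave matters near each focusing point, and evaluates that wave by complex stationary phase followed by a degenerate oscillatory integral.

Here we keep the eigenmodes. Let $-\omega_k$ be the $k$-th zero of the Airy function, put $\mu_k=\omega_k^{3/2}$, and write the tangential frequency of the $k$-th mode as $\mu_k\eta$. For a given $\eta$, all modes then have the same turning point $x=|\eta|^{-2/3}$, and the phase of the $k$-th mode is $\mu_k$ times a function independent of $k$. The $\mu_k$ form an arithmetic progression up to $O(1/k)$, so the modes come back into phase periodically. When they do, there is no cancellation near the turning point, and the sum can be bounded below term by term.

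The distance $h^{1/3}$ to the boundary, the dimensions of the boxes and the final count of exponents are those of \cite{ILP}. What changes is the solution and the proof that it is large on the boxes. Shrinking the frequency support until the phase is essentially linear is Knapp's classical device (see \cite{Stri}). The modes are the whispering gallery modes used in \cite{Iv1}. The periodic return of a packet of Airy states is familiar from the quantum bouncing ball \cite{GB}, and the relation between Airy zeros and reflected rays underlies the study of the wave trace in \cite{CGJ}. Modes close to their turning point are also singled out in the upper bounds of \cite{Iv3} for the Schr\"odinger equation.

With other scales, the construction recovers the condition of \cite{Iv1,Iv2}. For $d=3,4,5$ this is \cite[Theorem 3]{ILP}, where the right-hand side is written in factored form.

\begin{thm}\label{thm2}
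Let $d\geq2$. If \eqref{Str} holds on $\Omega_d$ for the pair $(q,r)$, then
\begin{equation}\label{condd}
\frac1q\leq\frac{d-1}2\Bigl(\frac12-\frac1r\Bigr)-\frac16\Bigl(\frac14-\frac1r\Bigr).
\end{equation}
\end{thm}

The proofs use only Plancherel's theorem, Taylor's formula and textbook properties of the Airy function. Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ never depend on $k$ or on the large parameter $\lambda$ introduced below.

\section{Spectral analysis and explicit solutions}

\subsection{Airy functions}
The Airy function solves $\Ai''(z)=z\Ai(z)$, is positive on $[0,\infty)$, and decays exponentially at $+\infty$ together with its derivatives. Its zeros are $0>-\omega_1>-\omega_2>\cdots$, and
\begin{equation}\label{classical}
|\Ai(-z)|\lesssim z^{-1/4}\quad(z>0),\qquad
\omega_k=\Bigl(\frac{3\pi}8(4k-1)\Bigr)^{2/3}\bigl(1+O(k^{-2})\bigr).
\end{equation}
See \cite[\S\S 9.7, 9.9]{NIST}, in particular formulas 9.7.9, 9.9.6 and 9.9.18. In terms of $\mu_k=\omega_k^{3/2}$, the second formula reads
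\begin{equation}\label{AP}
\tfrac{16}3\,\mu_k=2\pi(4k-1)+O(1/k).
\end{equation}

\begin{lemma}\label{lemAiry}
The functions $f_k(z)=\Ai(z-\omega_k)$ are orthogonal in $L^2(\R_+)$, and $\|f_k\|_{L^2(\R_+)}^2\lesssim\mu_k^{1/3}$.
\end{lemma}

\begin{proof}
The function $f_k'f_l-f_kf_l'$ vanishes at $0$ and at $+\infty$, and its derivative is $(\omega_l-\omega_k)f_kf_l$. This gives orthogonality. By \eqref{classical}, $\|f_k\|^2\lesssim1+\int_0^{\omega_k}z^{-1/2}\,dz\lesssim\mu_k^{1/3}$.
\end{proof}

\subsection{Modes of the Friedlander model}
Let $g(s)=\sqrt{s^2+s^{4/3}}$. For $k\geq1$ and $\eta\in\R^{d-1}\setminus\{0\}$, set
\begin{equation}\label{mode}
w_{k,\eta}(t,x,y)=e^{i\mu_k(y\cdot\eta+tg(|\eta|))}\Ai\bigl(\omega_k(|\eta|^{2/3}x-1)\bigr).
\end{equation}

\begin{lemma}\label{lemmodes}
Let $K$ be a finite set of positive integers, let $Q\subset\R^{d-1}\setminus\{0\}$ be compact, and let $c_k$ be continuous functions on $Q$ with $|c_k|\lesssim1$. Then $v=\sum_{k\in K}\int_Qc_k(\eta)w_{k,\eta}\,d\eta$ is a smooth finite energy solution of \eqref{WE}, and for every $t$,
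\begin{equation}\label{L2}
\|v(t)\|_{L^2(\Omega_d)}^2\lesssim\sum_{k\in K}\mu_k^{2/3-d}\int_Q|\eta|^{-2/3}\,d\eta.
\end{equation}
\end{lemma}

\begin{proof}
With $\theta=\mu_k\eta$, we have $w_{k,\eta}=e^{it\mu_kg(|\eta|)}e^{iy\cdot\theta}f_k(|\theta|^{2/3}x)$. This vanishes at $x=0$, and the Airy equation gives
\[
-\Delta_Fw_{k,\eta}=(|\theta|^2+\omega_k|\theta|^{4/3})w_{k,\eta}=\mu_k^2g(|\eta|)^2w_{k,\eta}=-\partial_t^2w_{k,\eta}.
\]
Hence $v$ solves \eqref{WE}. Take $\theta$ as the variable of integration in each term of $v$. Plancherel's theorem in $y$, followed by orthogonality in $x$ at fixed $\theta$, yields
\[
\|v(t)\|_{L^2}^2=(2\pi)^{d-1}\sum_{k\in K}\mu_k^{-2(d-1)}\|f_k\|^2\int_{\mu_kQ}|c_k(\theta/\mu_k)|^2\,|\theta|^{-2/3}\,d\theta.
\]
Returning to $\eta$ and using $\|f_k\|^2\lesssim\mu_k^{1/3}$ gives \eqref{L2}. The energy is finite because $\theta$ stays in a compact set away from $0$, and $f_k,f_k'$ decay exponentially.
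\end{proof}

We also record that $g(s)/s$ decreases to $1$ as $s\to\infty$ and that, for $s\geq1$,
\begin{equation}\label{g}
g(s)-sg'(s)=\frac{s^{4/3}}{3g(s)}\sim s^{1/3},\qquad
g''(s)=-\frac{s^{4/3}+2s^{2/3}}{9g(s)^3}=O(s^{-5/3}).
\end{equation}

\section{Counterexamples}

We take $d=2$ until Section \ref{sechigher}.

\subsection{The solution and the $L^2$ norm of its data}
Fix $0<\delta<1$ such that $\chi=1$ on $[1,(1+\delta)^2]$. For large $\lambda$, let
\[
h=\lambda^{-2},\qquad K=\{k:\lambda\leq\mu_k\leq(1+\delta)\lambda\},\qquad Q=[\lambda,\lambda+\lambda^{1/3}].
\]
By \eqref{AP}, $\#K\sim\lambda$, and $k\sim\lambda$ for $k\in K$. The counterexample is
\begin{equation}\label{u}
u=\sum_{k\in K}\int_Qw_{k,\eta}\,d\eta.
\end{equation}
The operator $hD_t$ multiplies $w_{k,\eta}$ by $h\mu_kg(\eta)$, which lies in $[1,(1+\delta)^2]$ when $\lambda$ is large. Therefore $\chi(hD_t)u=u$, and Lemma \ref{lemmodes} applies to both $u$ and $hD_tu$:
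\begin{equation}\label{data}
\|u(0)\|_{L^2}+\|hD_tu(0)\|_{L^2}\lesssim\bigl(\lambda\cdot\lambda^{-4/3}\cdot\lambda^{1/3}\cdot\lambda^{-2/3}\bigr)^{1/2}=\lambda^{-1/3}.
\end{equation}

\subsection{Rescaled variables and pointwise lower bound}
Set
\begin{equation}\label{TXY}
T=\bigl(g(\lambda)-\lambda g'(\lambda)\bigr)t,\qquad X=\lambda^{2/3}x,\qquad Y=\lambda y+g(\lambda)t.
\end{equation}
Then $T/t\sim\lambda^{1/3}$ by \eqref{g}, and $Y-T=\lambda(y+tg'(\lambda))$. For $\eta\in Q$ we have $\lambda^{-5/3}(\eta-\lambda)^2\leq\lambda^{-1}$, so Taylor's formula at $\eta=\lambda$ gives
\begin{equation}\label{Taylor}
y\eta+tg(\eta)=Y+\frac{\eta-\lambda}{\lambda}(Y-T)+O(|t|/\lambda).
\end{equation}
For $0<\eps<1$ and integers $1\leq J\leq\eps\lambda^{1/3}$, define the boxes
\[
\mathcal R_J=\Bigl\{\,|T-\tfrac{16}3J|\leq\eps\lambda^{-1/3},\quad 0\leq X-1\leq\lambda^{-2/3},\quad|Y-\tfrac{16}3J|\leq\eps\lambda^{-1}\Bigr\}.
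\]

\begin{prop}\label{prop}
Let $t_0>0$ and $c=\frac12\min_{[0,6]}\Ai>0$. If $\eps$ is small enough, depending only on $t_0$, then for large $\lambda$ every point of every $\mathcal R_J$ satisfies $0<t\leq t_0$ and
\[
\operatorname{Re}w_{k,\eta}(t,x,y)\geq c\qquad\text{for all }k\in K,\ \eta\in Q.
\]
\end{prop}

\begin{proof}
The constants in this proof are independent of $\eps$. On $\mathcal R_J$ we have $0<T\leq7J\leq7\eps\lambda^{1/3}$, so $0<t\lesssim\eps$.

Consider first the Airy factor in \eqref{mode}. Both $\eta/\lambda$ and $X$ lie in $[1,1+\lambda^{-2/3}]$, so $\eta^{2/3}x=(\eta/\lambda)^{2/3}X$ lies in $[1,1+3\lambda^{-2/3}]$. Since $\omega_k\leq2\lambda^{2/3}$, the argument of $\Ai$ belongs to $[0,6]$, and the Airy factor is at least $2c$.

For the phase, we have $|Y-T|\leq2\eps\lambda^{-1/3}$ and $0\leq(\eta-\lambda)/\lambda\leq\lambda^{-2/3}$. Thus \eqref{Taylor} becomes
\[
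y\eta+tg(\eta)=\tfrac{16}3J+O(\eps/\lambda).
\]
Multiply by $\mu_k\sim\lambda$ and use \eqref{AP}:
\begin{equation}\label{phase}
\mu_k\bigl(y\eta+tg(\eta)\bigr)=2\pi(4k-1)J+O(J/\lambda)+O(\eps).
\end{equation}
As $J\leq\eps\lambda$, the phase is within $O(\eps)$ of $2\pi\Z$. For small $\eps$ its cosine is at least $1/2$, and also $t\leq t_0$.
\end{proof}

\subsection{Strichartz norms: proof of Theorem \ref{thm1}}
Assume \eqref{Str} and fix $\eps$ as in Proposition \ref{prop}. Constants may now depend on $\eps$. Taking real parts in \eqref{u}, we get
\[
|u|\geq c\,\#K\,|Q|\gtrsim\lambda^{4/3}\qquad\text{on each }\mathcal R_J.
\]
There are $\sim\lambda^{1/3}$ boxes. They lie over disjoint $t$-intervals of length $\sim\lambda^{-2/3}$, whose union therefore has measure $\sim\lambda^{-1/3}$. For each $t$ in this union, the section of the box is a rectangle with sides $\lambda^{-4/3}$ in $x$ and $2\eps\lambda^{-2}$ in $y$. Hence, for all $1\leq q,r\leq\infty$,
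\[
\|\chi(hD_t)u\|_{L^q([0,t_0],L^r(\Omega_2))}\gtrsim\lambda^{\frac43-\frac1{3q}-\frac{10}{3r}}.
\]
Insert this bound, \eqref{data} and $h^\beta=\lambda^{-2+\frac2q+\frac4r}$ into \eqref{Str}. The result is
\[
\lambda^{\frac13\left(\frac5q+\frac2r-1\right)}\lesssim1,
\]
and letting $\lambda\to\infty$ proves Theorem \ref{thm1}.\qed

\begin{rmq}
The scales can be explained as follows. Suppose that $Q=[S,S+\sigma]$ and $h=(\lambda S)^{-1}$. The argument of the Airy factor stays bounded if $\sigma\lesssim S\lambda^{-2/3}$, and the phase is essentially linear in $\eta$ if $\lambda S^{-5/3}\sigma^2\lesssim1$. These two restrictions on $\sigma$ agree when $S=\lambda$. Moreover, the wave returns $\sim S^{1/3}$ times per unit time, while the error in \eqref{AP} allows $\sim\lambda$ returns. These two numbers agree when $S=\lambda^3$, which is the next choice.
\end{rmq}

\subsection{Higher dimensions: proof of Theorem \ref{thm2}}\label{sechigher}
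As in \cite{Iv2,ILP}, we give the wave a width $h^{1/2}$ in the extra tangential directions. Write $y=(y_1,y')$ and $\eta=(\eta_1,\eta')$, the primed variables being absent if $d=2$. Define $u$ by \eqref{u}, with the same $K$ and with
\[
S=\lambda^3,\qquad h=\lambda^{-4},\qquad Q=\{S\leq\eta_1\leq S+\lambda^2,\ |\eta'|\leq\lambda\}.
\]
Again $h\mu_kg(|\eta|)\in[1,(1+\delta)^2]$ for large $\lambda$, so $\chi(hD_t)u=u$. Since $|Q|\sim\lambda^d$, Lemma \ref{lemmodes} gives
\[
\|u(0)\|_{L^2}+\|hD_tu(0)\|_{L^2}\lesssim\bigl(\lambda\cdot\lambda^{2/3-d}\cdot\lambda^d\cdot\lambda^{-2}\bigr)^{1/2}=\lambda^{-1/6}.
\]

Put $T=(g(S)-Sg'(S))t$, $X=S^{2/3}x$ and $Y=Sy_1+g(S)t$, so that $T/t\sim\lambda$. On $Q$ we have $0\leq|\eta|-\eta_1\leq\lambda^{-1}$ and $S^{-5/3}(\eta_1-S)^2\leq\lambda^{-1}$. As $g'$ is bounded on $[1,\infty)$, Taylor's formula gives
\begin{equation}\label{Taylord}
y\cdot\eta+tg(|\eta|)=Y+\frac{\eta_1-S}{S}(Y-T)+y'\cdot\eta'+O(|t|/\lambda).
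\end{equation}
For integers $1\leq J\leq\eps\lambda$, consider the boxes
\[
|T-\tfrac{16}3J|\leq\eps,\quad0\leq X-1\leq\lambda^{-2/3},\quad|Y-\tfrac{16}3J|\leq\eps\lambda^{-1},\quad|y'|\leq\eps\lambda^{-2}.
\]
On them $0<t\lesssim\eps$. Both $|\eta|/S$ and $X$ lie in $[1,1+\lambda^{-2/3}]$, so the Airy factor is at least $2c$ as before. Since $|Y-T|\leq2\eps$ and $0\leq(\eta_1-S)/S\leq\lambda^{-1}$, the right-hand side of \eqref{Taylord} is $\frac{16}3J+O(\eps/\lambda)$. As in \eqref{phase}, and because $J\leq\eps\lambda$, the phase of $w_{k,\eta}$ is within $O(\eps)$ of $2\pi\Z$. For a small fixed $\eps$, we conclude that $t\leq t_0$ and $|u|\geq c\,\#K\,|Q|\gtrsim\lambda^{d+1}$ on each box.

The boxes lie over $\sim\lambda$ disjoint time intervals of length $\sim\lambda^{-1}$. Their sections at fixed $t$ have volume $\sim\lambda^{-8/3}\lambda^{-4}\lambda^{-2(d-2)}=\lambda^{-2d-8/3}$. So \eqref{Str} implies
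\[
\lambda^{-4\beta}\,\lambda^{d+1-(2d+8/3)/r}\lesssim\lambda^{-1/6}.
\]
Letting $\lambda\to\infty$ gives $\frac4q\leq d-\frac76-(2d-\frac83)\frac1r$, which is \eqref{condd}.\qed

\begin{rmq}
Both theorems remain true under the following changes.
\begin{itemize}
\item \emph{Any cutoff with $\chi(1)\neq0$.} Take $\delta$ small and insert the bounded amplitude $c_k(\eta)=1/\chi(h\mu_kg(|\eta|))$ in \eqref{u}.
\item \emph{The Riemannian measure $(1+x)^{-(d-1)/2}dx\,dy$.} It is smaller than $dx\,dy$, and comparable to it on the boxes.
\item \emph{The Neumann condition}, as anticipated in \cite{ILP}. Let $-\omega_k$ be the zeros of $\Ai'$. Then \eqref{classical} and \eqref{AP} hold with $4k-3$ in place of $4k-1$, by \cite[9.9.8, 9.9.19]{NIST}. The Wronskian in Lemma \ref{lemAiry} still vanishes at $0$, the modes satisfy $\partial_xw_{k,\eta}|_{x=0}=0$, and the rest is unchanged.
\end{itemize}
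\end{rmq}

\end{document}
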